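# A short proof of the risk bound for maximum likelihood in round-robin paired comparisons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diel, Le Corff and Lerasle bounded the risk of the maximum likelihood estimator of the distribution of players' strengths after $n$ rounds of a round-robin tournament. We derive their theorem from one deterministic estimate: deleting a game changes a log-likelihood ratio by at most a constant times the total variation distance between the two distributions. The only outside tools are the inequalities of McDiarmid and Dudley. The resulting bound is also stronger. It covers misspecified models, and for parametric models it is polynomial in $n$ rather than exponential in $n^2$.

## 1. Setting and results

### The model

Let $N$ be even. There are $N/2$ tables, and table $c$ has seats $2c-1$ and $2c$. In round $0$, player $i$ occupies seat $i$. Between rounds, player $1$ stays put and everyone else moves one step along the cycle of seats
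$$2\to3\to5\to\dots\to N-1\to N\to N-2\to\dots\to4\to2 .$$
Fix $n\ge1$. A *game* is a pair $(i,j)$, $i<j$, of players who share a table in one of the rounds $0,\dots,n-1$. Let $E_N$ be the set of games. Each player is in at most $n$ games.

The strengths $V_1,\dots,V_N$ are i.i.d. with unknown law $\pi_\star$ on a measurable space. Given the strengths, the scores $X_{ij}$, $(i,j)\in E_N$, are independent elements of a finite set $\mathcal X$, with $\mathbb P(X_{ij}=x\mid V)=k(x,V_i,V_j)$ for a known function $k$. Throughout, $\mathbb P$ and $\mathbb E$ refer to $\pi_\star$.

Let $\Pi$ be a set of candidate laws and put $T=\Pi\cup\{\pi_\star\}$. As in [1], the only assumption is:

**(H)** There is $\varepsilon>0$ such that $k(x,v,v')\ge\varepsilon$ for all $x\in\mathcal X$, $\pi\in T$ and $v,v'\in\operatorname{supp}\pi$.

We discard the trivial case $|\mathcal X|=1$, so $\varepsilon\le1/2$. For $F\subset E_N$ put
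$$p_\pi(x_F)=\int\prod_{(i,j)\in F}k(x_{ij},v_i,v_j)\,\pi^{\otimes N}(dv),\qquad \ell_N(\pi)=\log p_\pi(X_{E_N}).$$
The estimator $\hat\pi$ is any maximizer of $\ell_N$ over $\Pi$. The risk is the Kullback–Leibler rate
$$R(\pi)=\lim_{N\to\infty}\frac{2(n-1)}N\,\mathbb E\big[\ell_N(\pi_\star)-\ell_N(\pi)\big]\ \ge0. \tag{1}$$
We prove below that the limit exists. The appendix checks that $R$ is the risk $R^n_{\pi_\star}$ of [1].

Write $\|\pi-\pi'\|=\sup_{|f|\le1}\int f\,d(\pi-\pi')$, and call this distance $\mathrm{tv}$. For a distance $\delta$, let $\mathsf N(T,\delta,u)$ be the least number of $\delta$-balls of radius $u$ that cover $T$, and set
$$J(\delta)=\int_0^\infty\sqrt{\log\mathsf N(T,\delta,u)}\,du .$$
The letter $C$ denotes universal constants.

### Previous results

Let $d=\mathrm{tv}\cdot\log(1/\mathrm{tv})$ when $\mathrm{tv}<1/\mathrm e$, and $d=\mathrm{tv}$ otherwise. The main theorem of Diel, Le Corff and Lerasle [1, Theorem 3] states that for every $t>0$, with probability at least $1-\exp(-t^2)$,
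$$R(\hat\pi)\le\frac{Cn\,\varepsilon^{-6n^2}}{\sqrt N}\,\big(J(d)+t\big). \tag{2}$$

Their proof enumerates the spheres around player $1$ in the graph of games and extracts a stationary hidden Markov model from them. Seven lemmas about that model are then combined with the ergodic theorem, a concentration inequality for Markov chains [2], and chaining. I know of no other proof.

Le Corff, Lerasle and Vernet [3] extend the same method to posterior contraction. Their uniform deviation bound uses a single scale and loses a factor $\sqrt{\log N}$ against (2) for parametric classes. Lehéricy [4] proves oracle inequalities in the related setting of hidden Markov models with finitely many states.

**A necessary correction.** The proof of (2) in [1] uses $\ell_N(\hat\pi)\ge\ell_N(\pi_\star)$. This holds when $\pi_\star\in\Pi$, but that hypothesis is missing from the statement, and without it (2) is false.

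For example, take $\mathcal X=\{0,1\}$, $k(1,v,v')=(v+v')/2$, $\pi_\star=\delta_{1/2}$, $\Pi=\{\delta_{1/4}\}$ and $n\ge2$. The scores are i.i.d. under both laws, and $R(\hat\pi)=\binom n2\log\frac43$ for every $N$. The right side of (2) tends to $0$.

We therefore bound $R(\hat\pi)-\inf_\Pi R$, which equals $R(\hat\pi)$ when $\pi_\star\in\Pi$.

### What is new

Define two constants and a metric by
$$\Lambda=\log(1/\varepsilon),\qquad K=12n\,\varepsilon^{-(n^2+n+1)},\qquad \rho(\pi,\pi')=\min\{\Lambda,\ K\|\pi-\pi'\|\}.$$

**Theorem.** *Assume (H). Let $n\ge1$, let $N$ be even and let $t>0$. With probability at least $1-\exp(-t^2)$, all $\pi,\pi'\in T$ with $\ell_N(\pi')\ge\ell_N(\pi)$ satisfy*
$$R(\pi')-R(\pi)\le\frac{Cn^2}{\sqrt N}\Big[\Big(1+\frac n{\sqrt N}\Big)J(\rho)+\Lambda t\Big] \tag{3}$$
*and*
$$R(\pi')-R(\pi)\le\frac{Cn\,\varepsilon^{-2n^2}}{\sqrt N}\,\big(J(\mathrm{tv})+t\big). \tag{4}$$
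*In particular, both right sides bound $R(\hat\pi)-\inf_\Pi R$.*

Since $\mathrm{tv}\le d$, we have $J(\mathrm{tv})\le J(d)$. Taking $\pi=\pi_\star$ and $\pi'=\hat\pi$ in (4) thus gives (2) whenever $\ell_N(\hat\pi)\ge\ell_N(\pi_\star)$. It also improves the exponent and removes the logarithm from the metric. Section 5 deduces from (3) a bound polynomial in $n$ for parametric classes.

The plan of bounded differences followed by chaining comes from [1]. Doeblin's argument for conditional laws is standard in filtering [5] and is also used in [1].

The simplification comes from conditioning one game on an *arbitrary set* of other games, where [1, Lemma 9] conditions a block of games on the later blocks. The resulting estimate, Lemma 2, gives the bounded differences, the existence of the risk and the bias bound. No stationary process has to be constructed, and the schedule enters only through three short counts.

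### Tools

We use two textbook inequalities; see [6, 7], or [8, Chapters 6 and 13].

**McDiarmid's inequality.** Let $f$ be a function of $N$ independent random variables that changes by at most $b$ when one of them is changed. Then for $\theta\in\mathbb R$ and $t>0$,
$$\mathbb E\exp\big(\theta(f-\mathbb Ef)\big)\le\exp(\theta^2Nb^2/8),\qquad \mathbb P\big(f-\mathbb Ef>bt\sqrt{N/2}\big)\le\exp(-t^2).$$

**Dudley's inequality.** Suppose a centered process $(Y_\pi)_{\pi\in T}$ satisfies $\mathbb E\exp(\theta(Y_\pi-Y_{\pi'}))\le\exp(\theta^2\sigma^2\rho(\pi,\pi')^2/2)$ for all $\theta,\pi,\pi'$. Then
$$\mathbb E\sup_{\pi,\pi'}(Y_\pi-Y_{\pi'})\le C\sigma J(\rho).$$

Our process is a function of $X$, which takes finitely many values, so no question of measurability or separability arises.

## 2. The schedule

Let
$$S_N=\{(2c-1,\ 2c+4r):\ 0\le r<n,\ \ 2\le c\le N/2-2r\}.$$

**Lemma 1.**

(a) *Every game $(i,j)$ has $j-i<4n$.*

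(b) *For every $m$, at most $n^2$ games $(i,j)$ have $i<m\le j$.*

(c) *For every integer $M\ge1$, the translates of $S_N$ by $0,N,\dots,(M-1)N$ lie in $E_{MN}$ and contain all but at most $Mn^2$ of its games.*

*Proof.* A player moves by at most one table per round. So the players $i<j$ at table $c$ in round $r$ satisfy
$$2(c-r)-1\le i<j\le2(c+r).$$
This gives (a). If $i<m\le j$, it also gives $|c-m/2|\le r$, which leaves at most $2r+1$ tables. Since $\sum_{r<n}(2r+1)=n^2$, (b) follows.

For a pair in $S_N$, player $2c-1$ moves up and player $2c+4r$ moves down until they meet at table $c+r$ in round $r$. Hence $S_N\subset E_N$. Also
$$|S_N|\ge\sum_{r<n}(N/2-2r-1)=nN/2-n^2.$$
The $M$ translates are disjoint subsets of $S_{MN}\subset E_{MN}$, and $|E_{MN}|\le nMN/2$. This proves (c). ∎

## 3. Deleting one game

Given $\pi,\pi'\in T$, write $D_F(x)=\log p_\pi(x_F)-\log p_{\pi'}(x_F)$.

**Lemma 2.** *For all $F\subset E_N$, all $e\in E_N\setminus F$ and all scores $x$,*
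$$|D_{F\cup\{e\}}(x)-D_F(x)|\le\rho(\pi,\pi').$$

*Proof.* For a game $f=(a,b)$ let $k_f(v)=\max\{\varepsilon,k(x_f,v_a,v_b)\}\in[\varepsilon,1]$. By (H), taking this maximum changes neither $p_\pi$ nor $p_{\pi'}$. For $s\in[0,1]$ put
$$\pi_s=(1-s)\pi+s\pi',\qquad w=\prod_{f\in F}k_f,\qquad Z=\int w\,d\pi_s^{\otimes N}.$$
Let $\langle\cdot\rangle$ be expectation under the probability measure $Z^{-1}w\,d\pi_s^{\otimes N}$. Its conditional expectations are defined everywhere, as ratios of integrals over the free coordinates.

Set $g(s)=\langle k_e\rangle\in[\varepsilon,1]$. The quantity to be bounded is $|\log g(0)-\log g(1)|$, which is at most $\Lambda$. Since $g\ge\varepsilon$, it remains to show that $|g'|\le\varepsilon K\|\pi-\pi'\|$.

*The derivative.* Let $w_m(u)$ be the integral of $w$ against $\pi_s$ in all coordinates except $v_m=u$. The product and quotient rules give
$$g'(s)=\sum_{m=1}^N\int\frac{w_m(u)}Z\,\Big(\langle k_e\mid v_m=u\rangle-\langle k_e\rangle\Big)\,(\pi'-\pi)(du).$$
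At most $n$ factors of $w$ involve $v_m$, so $w_m(u)\le\varepsilon^{-n}w_m(u')$ for all $u,u'$. As $Z$ is an average of $w_m$, we get $w_m/Z\le\varepsilon^{-n}$. Writing $\operatorname{osc}=\sup-\inf$, we obtain
$$|g'(s)|\le\varepsilon^{-n}\|\pi-\pi'\|\sum_{m=1}^N\omega_m,\qquad \omega_m=\operatorname{osc}\langle k_e\mid v_m\rangle\le1. \tag{5}$$

*The oscillations.* Write $e=(i,j)$ and $\nu=\varepsilon^{n^2}$. For $m>j$ let $h_m=\langle k_e\mid v_m,\dots,v_N\rangle$, so that $\omega_m\le\operatorname{osc}h_m\le1$. In the ratio defining $h_m$, the factors $k_f$ with both players $\ge m$ cancel. By Lemma 1(a), $h_m$ therefore depends only on coordinates with index less than $m'=m+4n$.

Suppose $m'\le N$. Then $h_{m'}(y)=\int h_m\,dQ_y$, where $Q_y$ is the conditional law of $(v_1,\dots,v_{m'-1})$ given $(v_{m'},\dots,v_N)=y$. This law has the form
$$dQ_y=\frac{\varphi_y\,d\lambda}{\int\varphi_y\,d\lambda}.$$
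Here $\lambda$ is a probability measure that does not depend on $y$, and $\varphi_y$ is the product of the $k_f$ over the games $f=(a,b)\in F$ with $a<m'\le b$.

By Lemma 1(b), $\nu\le\varphi_y\le1$. So every $Q_y$ is $\nu\lambda$ plus a positive measure of mass $1-\nu$, and
$$\operatorname{osc}h_{m+4n}\le(1-\nu)\operatorname{osc}h_m .$$
Summing the geometric series gives $\sum_{m>j}\omega_m\le4n/\nu$.

Properties (a) and (b) are unchanged when the order of the players is reversed, so also $\sum_{m<i}\omega_m\le4n/\nu$. At most $4n$ indices remain. Thus $\sum_m\omega_m\le12n/\nu$, and (5) gives $|g'|\le\varepsilon K\|\pi-\pi'\|$. ∎

## 4. Proof of the theorem

**Step 1: the mean.** This is the near-additivity argument familiar from Fekete's lemma. Fix $\pi,\pi'\in T$ and write
$$\rho=\rho(\pi,\pi'),\qquad a_N=\mathbb ED_{E_N}(X),\qquad b_N=\mathbb ED_{S_N}(X).$$
The translates in Lemma 1(c) involve disjoint sets of players. Their likelihoods therefore multiply, and the scores on each translate have the same law. Deleting the other games one at a time, Lemma 2 gives
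$$|a_{MN}-Mb_N|\le Mn^2\rho.$$
Together with the case $M=1$, this yields
$$\Big|\frac{a_{MN}}{MN}-\frac{a_N}N\Big|\le\frac{2n^2\rho}N .$$
Comparing both $a_N/N$ and $a_{N'}/N'$ with $a_{NN'}/(NN')$ shows that $(a_N/N)$ is a Cauchy sequence. In particular, the limit (1) exists. Letting $M\to\infty$ gives
$$R(\pi')-R(\pi)\le\frac{2(n-1)}N\,\big(a_N+2n^2\rho\big). \tag{6}$$

**Step 2: the fluctuations.** Let $\Delta$ be the $\rho$-diameter of $T$, and put
$$Y_\pi=\ell_N(\pi)-\mathbb E\ell_N(\pi),\qquad G=\sup_{\pi,\pi'\in T}(Y_{\pi}-Y_{\pi'}).$$
Use the standard representation of $X_{ij}$ as a function of $(V_i,V_j,U_{ij})$, where the $U_{ij}$ are independent uniform variables, independent of $V$. The $N$ variables $W_i=(V_i,(U_{ij})_{j>i})$ are independent, and changing one of them changes at most $n$ scores.

Changing a score amounts to deleting a game and putting it back with a new score. By Lemma 2, changing one $W_i$ thus changes $Y_\pi-Y_{\pi'}$ by at most $2n\rho(\pi,\pi')$, and changes $G$ by at most $2n\Delta$.

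McDiarmid's inequality for $Y_\pi-Y_{\pi'}$ gives the hypothesis of Dudley's inequality with $\sigma=n\sqrt N$. Hence $\mathbb EG\le Cn\sqrt N\,J(\rho)$. McDiarmid's inequality for $G$ then shows that, with probability at least $1-\exp(-t^2)$,
$$G\le n\sqrt N\,\big(CJ(\rho)+\sqrt2\,\Delta t\big). \tag{7}$$

**Step 3: conclusion.** If $\ell_N(\pi')\ge\ell_N(\pi)$, then $a_N\le Y_{\pi'}-Y_\pi\le G$. On the event (7), inequality (6) therefore gives
$$R(\pi')-R(\pi)\le\frac{Cn^2}{\sqrt N}\big(J(\rho)+\Delta t\big)+\frac{4n^3\Delta}N .$$
By definition $\Delta\le\Lambda$. No ball of radius less than $\Delta/2$ covers $T$, so $J(\rho)\ge\frac\Delta2\sqrt{\log2}\ge\Delta/3$. This proves (3).

For (4) we may assume $n\ge2$, since $R\equiv0$ when $n=1$. We have
$$J(\rho)\le KJ(\mathrm{tv}),\qquad \Lambda\le K,\qquad 1+n/\sqrt N\le2n.$$
So the right side of (3) is at most $Cn^3K(J(\mathrm{tv})+t)/\sqrt N$. Finally, $\varepsilon\le1/2$ and $n\ge2$ imply $n^3\varepsilon^{n^2-n-1}\le4$, that is, $n^3K\le48n\,\varepsilon^{-2n^2}$. ∎

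## 5. Parametric classes

**Corollary.** *Assume (H), and suppose that $\mathsf N(T,\mathrm{tv},u)\le(A/u)^\kappa$ for $0<u\le1$, where $A\ge1$. If $n\le\sqrt N$, then with probability at least $1-\exp(-t^2)$,*
$$R(\hat\pi)-\inf_\Pi R\le\frac{Cn^2\Lambda}{\sqrt N}\Big(\sqrt{\kappa\,(\log A+n^2\Lambda)}+t\Big).$$

*Proof.* Since $\rho\le\Lambda$, the integral $J(\rho)$ stops at $\Lambda$. By Jensen's inequality,
$$J(\rho)\le\int_0^\Lambda\sqrt{\kappa\log(AK/u)}\,du\le\Lambda\sqrt{\kappa\log(\mathrm eAK/\Lambda)}.$$
As $\Lambda\ge\log2$, we have $\log(\mathrm eK/\Lambda)\le Cn^2\Lambda$. Now apply (3). ∎

For fixed $\varepsilon,A,\kappa,t$, this bound tends to zero whenever $n=o(N^{1/6})$. The bound (2) requires $n=O(\sqrt{\log N})$.

## Appendix: agreement with the risk of [1]

This appendix only matches definitions and is not used above. In [1] the risk is $\mathsf L(\pi_\star)-\mathsf L(\pi)$. There $\mathsf L(\pi)$ is the almost sure and $L^1$ limit of $\ell_N(\pi)/q_N$, and $q_N+1$ is the largest graph distance from player $1$. For $n=1$ the graph is disconnected and this normalization makes the risk zero, as in (1). Let $n\ge2$.

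*Convergence.* Adding a game changes $\log p_\pi$ by at most $\Lambda$. Step 1, with $\log p_\pi$ and $\Lambda$ in place of $D$ and $\rho$, shows that $\mathbb E\ell_N(\pi)/N$ converges. McDiarmid's inequality with $b=2n\Lambda$ and the Borel–Cantelli lemma show that $Y_\pi/N\to0$ almost surely and in $L^1$. It remains to check that
$$q_N=\frac N{2(n-1)}+O_n(1).$$

*Lower bound.* A path in $S_N$ alternates upward steps of size at most $4n-3$ with downward steps of size at least $1$. It therefore gains at most $4(n-1)$ in two steps. A shortest path from $1$ to $N$ uses at most $n^2$ games outside $S_N$, each gaining less than $4n$.

*Upper bound.* For $N\ge6$, the paths $1,4,3$ and $1,2,6,5$ reach players $3$ and $5$. From an odd $i\ge3$, the path $i,\ i+4r+1,\ i+4r$ reaches any player $i+4r<N$ with $1\le r<n$. So every odd player is reached in $N/(2(n-1))+O(1)$ steps. Every even player is adjacent to the preceding odd one.
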